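\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\DD{\mathbb D}
\def\La{\Lambda}\def\la{\lambda}\def\si{\sigma}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cN{\mathcal N}
\def\cT{\mathcal T}\def\cV{\mathcal V}
\def\rad{\operatorname{rad}}

\title{Robustly transitive attractors derived from Lorenz attractors}
\author{Claude}
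\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a DA-type surgery on the Lorenz attractor, Li, Yang, Yang and Zheng obtained a Lyapunov stable singular class in dimension four which is away from homoclinic tangencies and contains a robust heterodimensional cycle. They asked whether this class is transitive or isolated. We show that the surgery can be carried out so that the class is a robustly transitive attractor, and also so that it is neither transitive nor isolated. More generally, on every closed manifold of dimension $n\ge4$, every interval of at least two integers in $[1,n-2]$ is the set of periodic indices of a robustly transitive singular attractor away from homoclinic tangencies. These attractors contain robust heterodimensional cycles and carry exceptional subbundles.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

In dimension three, a robustly transitive set with singularities is a singular hyperbolic attractor or repeller \cite{MPP}. Its model is the geometric Lorenz attractor \cite{GW,Wi}, and all its periodic orbits have the same index. In higher dimension, robust recurrence is compatible with homoclinic tangencies and with heterodimensional cycles. Ma\~n\'e's DA diffeomorphism \cite{Ma} is robustly transitive, has periodic points of different indices, and is away from tangencies. It is natural to look for a singular attractor with the same three properties.

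The four-dimensional examples of Turaev and Shilnikov \cite{TS} and of Bonatti, Li and Yang \cite{BLY} are accumulated by tangencies. The first example without this defect is due to Li, Yang, Yang and Zheng \cite[Theorem A]{LYYZ}. On any closed $4$-manifold they found an open set of vector fields, away from tangencies, with a Lyapunov stable singular chain recurrence class. The class contains a robust heterodimensional cycle and carries a sectionally expanded plane field which belongs to no dominated splitting. Their Question~1 asks whether the class is (robustly) transitive, and whether it is isolated. Entropy properties of the example are studied in \cite{LTTY}.

Recently Arbieto, Britto, Morales and Rego \cite{ABMR} constructed, in each dimension $n\geq5$, a robustly transitive singular attractor which is not sectional-hyperbolic. They make no claim about tangencies, and they leave open both dimension four and the question of \cite{LYYZ}. Their attractor has a volume expanding central bundle, and they suggest that this may hold for all robustly transitive singular attractors.

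Here we obtain robustly transitive singular attractors away from tangencies in every dimension $n\ge4$, with any prescribed interval of indices and without volume expansion.

\subsection{Precise statement of the results}

We write $\phi_t=\phi^Y_t$ for the flow of a $C^1$ vector field $Y$, and $\Phi_t=D\phi_t$. Unless stated otherwise, closeness of vector fields refers to the $C^1$ topology. A compact set $\Omega$ is a \emph{trapping region} if $\phi_t(\Omega)\subset\operatorname{int}\Omega$ for $t>0$. We put $\La_Y=\bigcap_{t\ge0}\phi^Y_t(\Omega)$. This set is an \emph{attractor} if it is transitive, that is, if it is the $\omega$-limit set of one of its points. It is a \emph{robustly transitive attractor} if the same holds for all nearby vector fields.

The \emph{index} of a hyperbolic periodic orbit $\gamma$, or of a nonsingular transitive hyperbolic set, is the dimension of its contracted bundle. The homoclinic class $H(\gamma)$ is the closure of the set of transverse homoclinic points of $\gamma$; it is transitive. Two transitive hyperbolic sets of different indices form a \emph{robust heterodimensional cycle} if, for all nearby vector fields, the unstable set of each meets the stable set of the other. A vector field is \emph{away from homoclinic tangencies} if no nearby field has a hyperbolic periodic orbit with a nontransverse homoclinic orbit.

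An invariant bundle is \emph{sectionally expanded} if $\Phi_t$ expands the area of its $2$-planes at a uniform exponential rate. Following \cite{LYYZ}, an invariant bundle of dimension at least two is \emph{exceptional} if it contains the vector field and is a proper subbundle of one of the bundles of the finest dominated splitting.

\begin{ThmA}
Let $M$ be a closed manifold of dimension $n\ge4$, and let $1\le i_-<i_+\le n-2$. There are a non-empty open set $\cV$ of $C^1$ vector fields away from homoclinic tangencies and a common trapping region $\Omega$ such that, for every $Y\in\cV$:
\begin{enumerate}[(1)]
\item $\La_Y$ contains singularities, all hyperbolic, and exactly one if $i_+=n-2$;
\item $\La_Y$ is a homoclinic class, and so it is a robustly transitive attractor;
\item the indices of the hyperbolic periodic orbits in $\La_Y$ are exactly $i_-,\dots,i_+$, and for each $i_-\le i<i_+$ some orbit of index $i$ forms a robust heterodimensional cycle with a hyperbolic set of index $i_+$ in $\La_Y$;
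\item the last bundle $F$ of the finest dominated splitting over $\La_Y$ has dimension $n-i_-$, and it contains an exceptional, sectionally expanded bundle $E^Y$ of dimension $n-i_+$, with $E^Y(z)$ continuous in $(Y,z)$;
\item the tangent flow contracts the volume of $F$ at each singularity.
\end{enumerate}
\end{ThmA}

\begin{Remark}
The ranges are the largest possible. Dimension three is excluded by \cite{MPP}. A nontrivial transitive set contains no sinks or sources, so its indices lie in $[1,n-2]$. By (4) and (5), $\La_Y$ has no partially hyperbolic splitting with volume expanding central bundle, which disproves the suggestion made in \cite{ABMR}.
\end{Remark}

The next result answers Question 1 of \cite{LYYZ}: the answer depends on the perturbation which creates the cycle. Let
\[X(x,s)=\bigl(X^0(x),\,-\theta s(1-\eta(x,s))\bigr)\]
be the vector field of \cite[Section 3.2]{LYYZ}, where $X^0$ is a classical geometric Lorenz field (see Sections \ref{s.base} and \ref{s.B}). Let $C(\si_Y,Y)$ be the chain recurrence class of the continuation of its singularity.

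\begin{ThmB}
Every $C^1$ neighborhood of $X$ contains non-empty open sets $\cV_1,\cV_2$, on which all the conclusions of \cite[Theorem A]{LYYZ} hold, such that:
\begin{enumerate}[(a)]
\item for every $Y\in\cV_1$, the class $C(\si_Y,Y)$ is a robustly transitive attractor;
\item for some $Y\in\cV_2$, the class $C(\si_Y,Y)$ is neither transitive nor isolated from the other chain recurrence classes.
\end{enumerate}
If the bump function satisfies $s\,\partial_s\eta\le0$, then $\cV_1$ is reached by a $C^\infty$-small perturbation of $X$.
\end{ThmB}

Theorem A comes from a general surgery. Conditions (B1) and (B2) below are stated in Section \ref{s.base}. By \cite{CY}, they hold for all nontrivial sectional-hyperbolic attractors with singularities of $C^1$ generic vector fields.

\begin{ThmC}
Let $\La_0$ be a sectional-hyperbolic attractor satisfying {\rm(B1)} and {\rm(B2)}, with trapping region $N$ and with contracted bundle of dimension $i_-$. Let $k\ge1$, $i_+=i_-+k$ and $n=\dim N+k$. Then there is a non-empty open set of vector fields with trapping region $\Omega=N\times\DD$, where $\DD$ is a $k$-ball, for which $\La_Y$ contains no homoclinic tangency and satisfies {\rm(2)--(4)}. Its singularities are hyperbolic and correspond bijectively to those of $\La_0$.
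\end{ThmC}

\subsection{Idea of the construction}

As in \cite{LYYZ}, we take a skew product over $\La_0$ whose fibers are contracted everywhere except over one periodic orbit $P_0$. The new point is to create a blender \cite{BD} \emph{before} the DA bifurcation. Since the fibers over $P_0$ are neutral, $P_0$ has infinitely many homoclinic orbits along which the total fiber contraction is bounded. Adding translations along finitely many of them gives the covering property used in \cite{NP,BKR}. As a result, strong stable disks near the neutral orbit robustly meet the closure $K$ of the unstable manifold of a fixed periodic orbit $Q$.

Now take a point of the attracting set. If its past returns infinitely often near the neutral orbit, it lies in $K$ by strong stable contraction. Otherwise its past is sectional-hyperbolic, and it lies in $K$ by an argument like that of Crovisier and Yang \cite{CY}. A growth lemma along the exceptional bundle, also modelled on \cite{CY}, gives $K=H(Q)$. Thus the neutral system is already robustly transitive, and the DA bifurcation becomes a small perturbation of it. For diffeomorphisms, blenders were used to produce robustly transitive attractors in \cite{Po}.

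To reach $i_-=1$ and $i_+<n-2$ we need Lorenz-like attractors in Euclidean space with one contracted direction and many expanded ones. We insert singularities as Bonatti, Pumari\~no and Viana do \cite{BPV}. We replace their solenoid by a H\'enon-like map whose folds are hidden in the holes that the singularities create.

\subsection{Further discussions}

By Theorem B(b), robust transitivity cannot hold for all perturbations of $X$ which have a robust cycle. We do not decide the following question, which is related to the finiteness conjecture in \cite{B}.

\begin{Question}
Is $C(\si_Y,Y)$ a robustly transitive attractor for a dense set of $Y$ in a whole $C^1$ neighborhood of $X$?
\end{Question}

Section \ref{s.pre} collects standard tools. Section \ref{s.ex} describes the construction and deduces the theorems from four propositions. These are proved in Sections \ref{s.blender}--\ref{s.henon}.

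\section{Preliminaries}\label{s.pre}

\subsection{Exponents and domination}

\begin{Lemma}\label{l.exp}
Consider a continuous linear flow on a vector bundle $\cE$ over a compact metric space.
\begin{enumerate}[(a)]
\item If all Lyapunov exponents of all ergodic measures are negative, then $\cE$ is uniformly contracted.
\item Let $0=V_0\subset\dots\subset V_r=\cE$ be continuous invariant subbundles. Suppose that the quotients $V_j/V_{j-1}$ can be listed as $G_1,\dots,G_r$ so that, for every ergodic measure, all exponents on $G_i$ are smaller than all exponents on $G_{i+1}$. Then there is a dominated splitting $\cE_1\oplus\dots\oplus\cE_r$ such that, if $G_i=V_j/V_{j-1}$, then $V_j=V_{j-1}\oplus\cE_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is the semi-uniform subadditive ergodic theorem \cite{Sc}. By (a), $\operatorname{Hom}(G_{i'},G_i)$ is uniformly contracted for $i<i'$ and uniformly expanded for $i>i'$. Suppose that $V_{j-1}$ has been split. The continuous complements of $V_{j-1}$ in $V_j$ form an affine space over the sections of $\operatorname{Hom}(V_j/V_{j-1},V_{j-1})$. This bundle is a sum of contracted and expanded bundles. Hence the time-one map fixes a unique complement, which is then invariant for the flow. Part (b) follows by induction.
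\end{proof}

\subsection{Stable manifolds}

A \emph{partially hyperbolic} splitting is a dominated splitting whose first bundle is contracted. A compact invariant set is \emph{sectional-hyperbolic} if its singularities are hyperbolic and it has such a splitting $E^{ss}\oplus E^{cu}$ with $E^{cu}$ sectionally expanded. In that case the vector field lies in $E^{cu}$ and nonsingular compact invariant subsets are hyperbolic. We use two standard forms of the stable manifold theorem, see \cite{HPS,AM}.

\begin{Lemma}\label{l.ss}
Let $\Omega$ be compact and forward invariant for $Z$, and let $\La_Z$ have a partially hyperbolic splitting $E^{ss}\oplus F$. There are $C\ge1$ and $\la,r_0>0$ with the following property. For every $Y$ near $Z$ leaving $\Omega$ forward invariant, $\La_Y$ has such a splitting, and the points of $\Omega$ lie on an invariant family of strong stable manifolds. The open disks $W^{ss}_r(z)$, $r\le r_0$, vary continuously with $(Y,z)$ in the $C^1$ topology. The map $\phi_t$ multiplies distances along them by at most $Ce^{-\la t}$.
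\end{Lemma}

\begin{Lemma}\label{l.finite}
Let $\Gamma$ be a compact invariant set of $Z$ with a partially hyperbolic splitting $E^s\oplus E'$. There are a neighborhood $G$ of $\Gamma$ and $C,\la,r>0$ with the following property. If $Y$ is near $Z$ and $\phi^Y_{[0,t]}(z)\subset G$, there is a disk through $z$ whose image under $\phi^Y_t$ lies within $Ce^{-\la t}$ of $\phi_t^Y(z)$. As $Y\to Z$, $z\to p\in\Gamma$ and $t\to\infty$, these disks converge to the local stable manifold $W^s_r(p)$ tangent to $E^s(p)$.
\end{Lemma}

The disk in Lemma \ref{l.finite} is the backward graph transform of a disk at $\phi^Y_t(z)$ tangent to the stable cone.

\subsection{Horseshoes}\label{s.horse}

Let $\gamma_1,\dots,\gamma_m$ be transverse homoclinic orbits of a hyperbolic periodic orbit $P_0$. By the Birkhoff--Smale theorem, $P_0\cup\bigcup\gamma_j$ has a compact neighborhood $G$ whose maximal invariant set is a horseshoe. Its orbits are coded by sequences of excursions along the $\gamma_j$, separated by turns around $P_0$. Bounding the number of consecutive turns gives transitive, locally maximal hyperbolic sets disjoint from $P_0$. Their periodic orbits are homoclinically related to $P_0$. Every compact invariant subset of $G\setminus P_0$ lies in one of these sets.

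\section{The example: construction and robust properties}\label{s.ex}

\subsection{The base attractor}\label{s.base}

Let $X^0$ be a $C^1$ vector field, transverse to the boundary of a trapping region $N$. We assume that the maximal invariant set $\La_0$ of $N$ has a sectional-hyperbolic splitting $E^{ss}\oplus E^{cu}$, and that:
\begin{enumerate}[(B1)]
\item $\La_0$ contains a singularity and is the homoclinic class of a periodic orbit $Q_0$;
\item for every regular point $x\in\La_0$, the manifold $W^{ss}(x)$ meets $W^u(Q_0)$.
\end{enumerate}
Unstable manifolds of periodic orbits are tangent to $E^{cu}$. So the intersections in (B2), and all homoclinic intersections of periodic orbits, are transverse. By (B1), the stable manifold of each singularity contains a regular point of $\La_0$.

By a \emph{classical} geometric Lorenz attractor we mean the model of \cite{GW,Wi}. Its quotient map is defined on an interval $[l,r]$ minus a point, is locally eventually onto, and sends $l$ and $r$ into $(l,r)$. Condition (B1) is proved in \cite{Ba}. The projection of $W^u(Q_0)$ along the stable leaves of the cross-section covers $(l,r)$, and every regular orbit of $\La_0$ meets a leaf over $(l,r)$. Hence (B2) holds too.

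\begin{Proposition}\label{p.base}
For every $u\ge1$ there is a vector field on an open subset of $\RR^{u+2}$ with a sectional-hyperbolic attractor which satisfies {\rm(B1)}, {\rm(B2)} and $\dim E^{ss}=1$. The divergence is negative at its singularities. For $u=1$ there is only one singularity.
\end{Proposition}

\subsection{The skew product construction}

Fix a periodic orbit $P_0\neq Q_0$ homoclinically related to $Q_0$, and a point $p_0\in P_0$. For a singularity $\si$, let $\la^{ss}(\si)$ be the largest exponent on $E^{ss}_\si$ and $\la^c(\si)$ the smallest exponent on $E^{cu}_\si$. Then $\la^{ss}(\si)<\la^c(\si)<0$. Choose a smooth function $\rho$ such that:
\begin{enumerate}[(R1)]
\item $\rho\le0$ on $N$, with equality exactly on $P_0$;
\item $\rho>\psi_T:=\frac1T\log\|\Phi_T|_{E^{ss}}\|$ on $\La_0$, for some $T>0$;
\item $\rho(\si)<\la^c(\si)$ at every singularity.
\end{enumerate}
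For large $T$, the function $\psi_T$ is negative and $\psi_T(\si)$ is close to $\la^{ss}(\si)$. So $\rho$ exists, and $\rho(\si)$ may be prescribed anywhere in $(\la^{ss}(\si),\la^c(\si))$.

Fix an inner product on $\RR^k$, write $\DD_r=\{|y|\le r\}$, and let $\pi(x,y)=x$. Let $b:N\to\RR^k$ be smooth and vanish near $P_0$, $Q_0$ and the singularities. Choose $R_0\ge1$ with $|b|\le R_0|\rho|$, and put
\[R=R_0+3,\qquad \Omega=N\times\DD_R,\qquad Z^0(x,y)=\bigl(X^0(x),\,\rho(x)y+b(x)\bigr).\]
The set $\Omega$ is forward invariant for $Z^0$. We write $Q=Q_0\times\{0\}$, $P=P_0\times\{0\}$, $i_-=\dim E^{ss}$ and $i_+=i_-+k$.

The vertical bundle $\RR^k$ and the bundle $F=E^{cu}\oplus\RR^k$ are invariant. For an ergodic measure of $Z^0$, the vertical exponents equal $\int\rho$, while those of $E^{ss}$ are at most $\int\psi_T$. By Lemma \ref{l.exp}, $\La_{Z^0}$ has a partially hyperbolic splitting whose second bundle is $F$. So Lemma \ref{l.ss} applies near $Z^0$. For a skew product over $X^0$, the map $\pi$ sends strong stable disks diffeomorphically to strong stable disks of $X^0$.

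\begin{Remark}\label{r.lift}
Consider a skew product over $X^0$ leaving $\Omega$ forward invariant. Suppose that it uniformly contracts the fibers over a periodic orbit or singularity $O_0$. Then exactly one compact invariant set $O$ lies over $O_0$, and it is hyperbolic. We have $W^s(O)\cap\Omega=\pi^{-1}(W^s(O_0))\cap\Omega$, and $\pi$ maps $W^u(O)$ diffeomorphically onto $W^u(O_0)$. In particular, transverse intersections with $W^s(O_0)$ lift to transverse intersections with $W^s(O)$.
\end{Remark}

\begin{Proposition}\label{p.blender}
One can choose $b$ so that the following holds. There are a transitive, locally maximal hyperbolic set $\Xi$ of $Z^0$, of index $i_+$, and an open neighborhood $D$ of $\{p_0\}\times\DD_{1/2}$ such that, for every $Y$ near $Z^0$ leaving $\Omega$ forward invariant:
\begin{enumerate}[(a)]
\item the periodic orbits of the continuation $\Xi_Y$ are homoclinically related to $Q_Y$;
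\item for every $z\in D$, the disk $W^{ss}_{r_0}(z)$ meets $W^u(\Xi_Y)$.
\end{enumerate}
\end{Proposition}

We fix this $b$. Let $\la_0>0$ be a rate of sectional expansion on $E^{cu}$. Fix $\epsilon_0\in(0,\la_0)$ with
\begin{equation}\label{e.eps}
\rho-\epsilon_0>\psi_T\ \text{ on }\La_0,\qquad \rho(\si)+\epsilon_0<\la^c(\si)\ \text{ at every singularity.}
\end{equation}

\begin{Definition}
A vector field $Z(x,y)=(X^0(x),\,g(x,y)+b(x))$ with $g(x,0)=0$ is a \emph{neutral extension} if the following conditions hold on $\Omega$.
\begin{enumerate}[(Z1)]
\item $Z$ lies in the neighborhood given by Proposition \ref{p.blender}, it points strictly inward along $N\times\partial\DD_R$, and $\|\partial_yg-\rho\,\mathrm{Id}\|<\epsilon_0$.
\item $\langle g(x,y)-g(x,y'),y-y'\rangle<0$ whenever $y\ne y'$.
\item $\partial_yg(x,y)$ is negative definite whenever $x\notin P_0$.
\end{enumerate}
\end{Definition}

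If (Z2) holds, then (Z1) holds as soon as $g$ is $C^1$-close to $\rho(x)y$. Indeed, (Z2) gives inward pointing where $b=0$. On the support of $b$ we have $\langle\rho y+b,y\rangle\le-3R|\rho|<0$ for $|y|=R$.

\begin{Lemma}\label{l.graph}
For a neutral extension $Z$, the map $\pi:\La_Z\to\La_0$ is a homeomorphism.
\end{Lemma}

\begin{proof}
It is onto because $\Omega$ is compact and forward invariant. The pairs $((x,y),(x,y'))$ of points of $\La_Z$ form a compact invariant set. At a pair where $|y-y'|^2$ is maximal, its derivative along the flow vanishes. By (Z2), $y=y'$.
\end{proof}

The singularities of $Z$ in $\Omega$ are the points $(\si,0)$, which we also call $\si$.

\subsection{Robust properties of neutral extensions}

Let $Z$ be a neutral extension. By \eqref{e.eps}, the vertical exponents at $\si$ are smaller than $\la^c(\si)$. So $E^{cu}_\si\times\{0\}$ is a dominating sum of generalized eigenspaces of $DZ(\si)$. It has a continuation $E^{cu}_\si(Y)$ for $Y$ near $Z$. Following \cite{LGW}, we consider the set of lines
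\[\cB_Y=\{\RR Y(z):z\in\La_Y\text{ regular}\}\ \cup\ \bigcup_\si\{\ell:\ell\subset E^{cu}_\si(Y)\}.\]
The tangent flow acts on $\cB_Y$, and on the bundle $\cN$ whose fiber at a line $\ell\subset T_z\Omega$ is $T_z\Omega/\ell$.

\begin{Proposition}\label{p.bundle}
For $Y$ near $Z$, the set $\cB_Y$ is compact and upper semi-continuous in $Y$. Over it there is a dominated splitting $\cN^{ss}\oplus\cN^c\oplus\cN^u$, with $\cN^{ss}$ contracted, $\dim\cN^{ss}=i_-$ and $\dim\cN^c=k$. If $Y$ is a skew product over $X^0$, then $\cN^c$ is the image of the vertical bundle.

The preimage of $\cN^u(\ell)$ in $T_z\Omega$ depends only on $z$. It defines an invariant, sectionally expanded bundle $E^Y$ over $\La_Y$, continuous in $(Y,z)$. The map $D\pi$ sends $E^Z$ isomorphically onto $E^{cu}$.
\end{Proposition}

\begin{Proposition}\label{p.trans}
For every $Y$ near $Z$ one has $\La_Y=H(Q_Y)$.
\end{Proposition}

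\subsection{Robust heterodimensional cycles: proof of Theorem C}\label{s.C}

Use the inner product $\langle y,y'\rangle=\sum_i3^iy_iy_i'$, and define $w:\RR^k\to\RR^k$ by
\[w_i(y)=-3^{-i}y_i\sum_{j\ge i}y_j^2 .\]
The matrix $Dw$ is triangular. Direct computation gives
\begin{gather}
\partial_iw_i\le-3^{-i}\sum_{j>i}y_j^2\le\partial_{i+1}w_{i+1},\label{e.order}\\
-\langle Dw(y)v,v\rangle=\sum_iv_i^2\sum_{j\ge i}y_j^2+\Bigl(\sum_iy_iv_i\Bigr)^2+\sum_iy_i^2v_i^2\ \ge\ 2\sum_iy_i^2v_i^2.\label{e.mono}
\end{gather}
Put $g=\rho(x)y+\delta^2w(y)$. Then \eqref{e.mono} gives (Z3), and its integral along a segment gives (Z2). So for small $\delta>0$ we get a neutral extension $Z$. For small $\tau>0$, let
\[Z_\tau=Z+\tau\,\bigl(0,(y_1,2y_2,\dots,ky_k)\bigr),\]
and let $\cV$ be a small neighborhood of $Z_\tau$. Propositions \ref{p.blender}, \ref{p.bundle} and \ref{p.trans} apply on $\cV$. This proves (2).

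\smallskip\noindent\emph{Absence of tangencies.}
For $Z_\tau$, the span $V_i$ of the first $i$ vertical coordinate vectors is invariant. By \eqref{e.order}, for every ergodic measure the exponent on $V_{i+1}/V_i$ exceeds that on $V_i/V_{i-1}$ by at least $\tau$. By Lemma \ref{l.exp}, $\cN^c$ has a dominated splitting into lines. This persists for $Y\in\cV$.

Along a periodic orbit, $\cN^{ss}$ is contracted and $\cN^u$ is expanded. So a hyperbolic periodic orbit $\gamma\subset\La_Y$ has index $i\in[i_-,i_+]$, and $\cN$ has a dominated splitting over $\cB_Y$ whose first bundle has dimension $i$. By domination, along any homoclinic orbit of $\gamma$ its two bundles are the images of $TW^s(\gamma)$ and $TW^u(\gamma)$. Hence the homoclinic orbit is transverse.

\smallskip\noindent\emph{Indices and cycles.}
Over $P_0$, the fiber equation of $Z_\tau$ is
\[\dot y_i=y_i\Bigl(i\tau-\delta^23^{-i}\sum_{l\ge i}y_l^2\Bigr).\]
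The equilibrium $y^{(0)}=0$ is a source. For $1\le j\le k$ there is an equilibrium $y^{(j)}$ on the $j$th axis, with $\delta^2y_j^2=3^jj\tau$. Its eigenvalues are
\[(i-3^{j-i}j)\tau<0\ \ (i<j),\qquad -2j\tau<0\ \ (i=j),\qquad i\tau>0\ \ (i>j).\]
So $P^{(j)}=P_0\times\{y^{(j)}\}$ is a hyperbolic periodic orbit of index $i_-+j$, for $0\le j\le k$. For small $\tau$ it meets $D$. By Proposition \ref{p.blender}(b), its stable manifold robustly meets $W^u(\Xi_Y)$.

The map $\pi$ is a submersion from $W^u(P^{(j)})$ onto $W^u(P_0)$. By Remark \ref{r.lift}, $W^u(P^{(j)})$ meets $W^s(Q)$ transversely, and this persists. By Proposition \ref{p.blender}(a) and the inclination lemma, $W^u(P^{(j)}_Y)$ meets $W^s(\Xi_Y)$. This proves (3).

\smallskip\noindent\emph{The exceptional bundle.}
The set $\La_Y$ has a partially hyperbolic splitting with second bundle $F$ of dimension $n-i_-$. The bundle $E^Y$ is invariant and uniformly transverse to the first bundle, so $E^Y\subset F$. It has dimension $n-i_+$, and it remains to show that $F$ has no nontrivial dominated splitting $F_1\oplus F_2$.

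Suppose it has one, and write $Y=Y_1+Y_2$ accordingly. Both components are invariant under $\Phi_t$. If both were nonzero on a dense forward orbit, then $|Y_1|/|Y_2|$ would tend to zero along it, contradicting recurrence. So one of them vanishes on $\La_Y$. On $P^{(0)}_Y$ the flow direction carries the smallest exponent of $F$, so $Y_2=0$.

Now let $\si$ be a singularity. Its unstable manifold lies in $\La_Y$, and the lines $\RR Y(z)$, $z\in W^u_{loc}(\si)$, accumulate on every line of $E^u_\si$. Hence $E^u_\si\subset F_1(\si)$. This is impossible, because the largest exponent at $\si$ is positive and belongs to $F_2(\si)$. This proves (4), and Theorem C.\qed

\subsection{Proof of Theorem A}

Take the attractor of Proposition \ref{p.base} with $u=n-1-i_+$. Multiply it by a strong linear contraction of $\RR^{i_--1}$. This preserves (B1) and (B2) and does not change $\la^{ss}(\si)$. Apply Theorem C with $k=i_+-i_-$, taking each $\rho(\si)$ close to $\la^{ss}(\si)$. The divergence condition gives
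\[k\rho(\si)+\operatorname{tr}\bigl(DX^0(\si)|_{E^{cu}_\si}\bigr)<0,\]
so (5) holds for small $\tau$. We obtain (1)--(5) on a trapping region in $\RR^n$.

Replace this region by a smaller one with smooth boundary transverse to the vector field, and embed it in a chart of $M$. On the complement, extend the field by the negative gradient of a Morse function whose minimum level is that boundary, interpolating in a collar. For all nearby fields, the chain recurrent set outside the trapping region consists of finitely many hyperbolic singularities. So all periodic orbits and their homoclinic orbits lie in $\La_Y$, and there are no tangencies on $M$.\qed

\subsection{Proof of Theorem B}\label{s.B}

We recall what we need from \cite[Section 3]{LYYZ}. The function $\eta$ is smooth, takes values in $[0,1]$, equals $1$ exactly on $P_0\times\{0\}$, and vanishes near the singularity and near $Q$. The constant $\theta$ satisfies $\max\psi_1<-\theta<\la^c(\si)$. For every $Y$ near $X$, the class $C(\si_Y,Y)$ is Lyapunov stable and contains $Q_Y$. Moreover, the conclusions of \cite[Theorem A]{LYYZ} hold on every open set near $X$ on which this class contains a robust heterodimensional cycle.

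Write $a(x,s)=-\theta(1-\eta(x,s))$ and $\rho(x)=a(x,0)$. Then (R1)--(R3) hold, and we apply the construction with $k=1$. All perturbations below are cut off away from the attractor by a fixed bump function.

\smallskip\noindent\emph{Proof of (a).}
Suppose first that $s\,\partial_s\eta\le0$. In the coordinate $y=s/\delta$, the field $X+(0,\delta b)$ becomes $(X^0,g+b)$ with $g(x,y)=a(x,\delta y)y$. We have $\partial_yg\le a(x,\delta y)$, which is negative off $P$. Also $g\to\rho(x)y$ in $C^1$ as $\delta\to0$. So this is a neutral extension for small $\delta>0$.

For small $\tau>0$, the field $X+(0,\delta b+\tau s)$ has $P$ as a hyperbolic orbit of index $1$. As in Section \ref{s.C}, $P$ forms a robust cycle with $\Xi$. By Proposition \ref{p.trans}, $C(\si_Y,Y)=\La_Y=H(Q_Y)$ on a neighborhood $\cV_1$ of this field.

For general $\eta$, let $\chi$ be a bump function equal to $1$ on $[-1,1]$. Replace $a(x,s)$ by
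\begin{equation}\label{e.cut}
(1-\chi(s/r))\,a(x,s)+\chi(s/r)\,(\rho(x)-s^2).
\end{equation}
This changes $X$ by $O(r)$ in the $C^1$ norm. The preceding argument then applies when $\delta R<r$.

\smallskip\noindent\emph{Proof of (b).}
Choose a smooth, compactly supported, $C^1$-small function $f$ such that:
\begin{itemize}
\item $f(0)=0<f'(0)$ and $f(-R)>0>f(R)$;
\item $f=0$ on $J=[-R_0-1,-1/2]$;
\item $f\ge0$ to the left of $J$, and both $\{f=0\}$ and $\{f>0\}$ accumulate on $-R_0-1$ from the left.
\end{itemize}
Use \eqref{e.cut} without the term $-s^2$, and add $(0,\delta b(x)+\delta f(s/\delta))$. For small $r$ and $\delta$, the resulting field $Y$ is $C^1$-close to $X$. In the coordinate $y=s/\delta$ it is
\[Y(x,y)=\bigl(X^0(x),\,\rho(x)y+b(x)+f(y)\bigr)\]
near the trapping region $\Omega$. So Proposition \ref{p.blender} applies near $Y$. Again $P$ has index $1$ and forms a robust cycle with $\Xi_Y$. This cycle lies in the class of $Q$, which is $C=C(\si_Y,Y)$. Let $\cV_2$ be a small neighborhood of $Y$.

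For each zero $y$ of $f$, the set $P_0\times\{y\}$ is a periodic orbit. By Proposition \ref{p.blender}(b), some orbit in $W^u(\Xi_Y)\subset C$ converges to $P_0\times\{-1/2\}$. The cylinder $P_0\times J$ is a connected union of periodic orbits, so it lies in $C$. Thus $C$ meets both $\{y<-R_0\}$ and $\{y>-R_0\}$. Since $\rho y+b\ge0$ for $y\le-R_0$, the second set is forward invariant. Hence $C$ is not transitive.

Finally, if $-R<y_*<-R_0-1$ and $f(y_*)>0$, then $\Omega\cap\{y\ge y_*\}$ is a trapping region containing $\si$. Therefore $C\subset\{y\ge-R_0-1\}$. The zeros of $f$ to the left of $J$ give periodic orbits outside $C$ which accumulate on $C$. So $C$ is not isolated.\qed

\section{The blender: proof of Proposition \ref{p.blender}}\label{s.blender}

\subsection{Choice of the translations}

For a homoclinic orbit $\gamma$ of $P_0$, put $c(\gamma)=\exp\int_\gamma\rho\,dt$. There is $c>0$ such that $c(\gamma)\ge c$ for infinitely many $\gamma$. To see this, take the horseshoe of one homoclinic orbit, and in it the homoclinic orbits which make exactly two excursions. Each consists of two segments of bounded duration and three segments close to $P_0$. By hyperbolicity, the integral of the distance to $P_0$ over such a segment is bounded independently of its duration. Since $\rho$ is Lipschitz and vanishes on $P_0$, the claim follows.

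Choose $v_1,\dots,v_m\in\RR^k$ such that each point of $\DD_1$ is at distance less than $c/2$ from some $v_j$. Choose distinct homoclinic orbits $\gamma_1,\dots,\gamma_m$ with $c_j=c(\gamma_j)\ge c$. Around one point of each $\gamma_j$ take a small ball, disjoint from the other balls, the other $\gamma_i$, $P_0$, $Q_0$ and the singularities. On that ball, let $b$ be a nonnegative bump function times a constant vector, chosen so that
\[\int_{-\infty}^{\infty}\exp\Bigl(\int_t^\infty\rho(\gamma_j(t'))\,dt'\Bigr)\,b(\gamma_j(t))\,dt=v_j .\]
Put $b=0$ elsewhere. Along an orbit of $Z^0$ over $\gamma_j$, the fiber coordinate has limits $y^\pm$ as $t\to\pm\infty$, and $y^+=c_jy^-+v_j$. Thus
\begin{equation}\label{e.cover}
\text{for every $y^+\in\DD_1$ there is $j$ for which $|y^-|<1/2$.}
\end{equation}

\subsection{A robust covering property}

Let $H_0=P_0\cup\bigcup\gamma_j$, and let $G$ be as in Section \ref{s.horse}. Choose $d>0$ such that $G$ contains the $2d$-neighborhood of $H_0$ and each $\gamma_j$ has a point at distance more than $2d$ from $P_0$. With the constants of Lemma \ref{l.ss} for $Z^0$, choose $r$ and $T_0$ so that
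\[4r<r_0,\qquad 2Cr<d,\qquad Ce^{-\la T_0}\le1/2.\]
Take $x_j\in\gamma_j\cap W^{ss}_{loc}(p_0)$ very close to $p_0$, and later on $\gamma_j$ than the distant point just mentioned. Let $\Delta$ be a small closed disk which is a neighborhood of $p_0$ in $W^u(P_0)$. Put $\cT=\Delta\times\DD_1$. This manifold is transverse to the strong stable disks and has complementary dimension.

\begin{Lemma}\label{l.cover}
If $\Delta$ is small, there is $T_1$ such that the following holds for every $Y$ near $Z^0$ leaving $\Omega$ forward invariant. For each $z\in\cT$ there are $z'\in\cT$ and $t\in[T_0,T_1]$ with $\phi_t(z')\in W^{ss}_r(z)$. Moreover, $\pi(\phi_{[0,t]}(z'))$ stays at distance less than $d$ from $H_0$ and contains a point at distance more than $2d$ from $P_0$.
\end{Lemma}

\begin{proof}
Consider first $Z^0$. Let $W_j$ be a small neighborhood of $x_j$ in $W^u(P_0)$. For $z\in\cT$, the disk $W^{ss}_r(z)$ meets $W_j\times\RR^k$ transversely at a point $h_j(z)$, which is continuous in $z$. The limit of the fiber coordinate as $t\to-\infty$ is a continuous function on $W_j\times\RR^k$.

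If $z=(p_0,y)$, then $h_j(z)$ lies over $\gamma_j$ and is forward asymptotic to $z$. So its forward limit is $y^+=y$. By \eqref{e.cover} and compactness, if $\Delta$ is small, then for every $z\in\cT$ there is $j$ such that the backward limit of $h_j(z)$ has norm less than $1$. The backward orbit of $\pi h_j(z)$ follows $\gamma_j$ closely, and it enters the interior of $\Delta$ at arbitrarily negative times. Hence $z'=\phi_{-t}(h_j(z))$ is an interior point of $\cT$ for some large $t\geq T_0$, and the segment has the two stated properties.

For this fixed $t$, the intersection of $W^{ss}_r(z)$ with $\phi_t(\cT)$ is transverse and interior. It persists under small changes of $z$ and of the vector field. Compactness of $\cT$ completes the proof.
\end{proof}

\subsection{The hyperbolic set}

Let $\Gamma_Y$ be the set of points whose full orbit lies in $\Omega\cap\pi^{-1}(G)$ and, in every closed time interval of length $2T_1$, has a point whose projection is at distance at least $d$ from $P_0$. This set is compact, invariant and upper semi-continuous in $Y$.

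By Section \ref{s.horse}, $\pi(\Gamma_{Z^0})$ lies in a transitive, locally maximal hyperbolic set $\Xi_0$ disjoint from $P_0$. The fibers over $\Xi_0$ are uniformly contracted. So the maximal invariant set $\Xi$ of $Z^0$ in $\Omega\cap\pi^{-1}(\Xi_0)$ is a graph over $\Xi_0$. It is transitive, locally maximal and hyperbolic of index $i_+$, and $\Gamma_Y\subset\Xi_Y$ for $Y$ near $Z^0$. Part (a) follows from Remark \ref{r.lift} and the persistence of transverse intersections.

Let $z_0\in\cT$. Lemma \ref{l.cover} gives sequences $z_i\in\cT$ and $t_i\in[T_0,T_1]$ with $\phi_{t_i}(z_i)\in W^{ss}_r(z_{i-1})$. For $i\le l$, put $z_{i,l}=\phi_{t_{i+1}+\dots+t_l}(z_l)$. By downward induction on $i$ and the choice of $T_0$, the point $z_{i,l}$ is within $2r$ of $z_i$ along the strong stable manifold.

Pass to a diagonal subsequence as $l\to\infty$. The limit $q$ of $z_{0,l}$ lies in the closure of $W^{ss}_{2r}(z_0)$. Its backward orbit lies in $\Omega$ and follows the segments $\phi_{[0,t_i]}(z_i)$ within distance $2Cr<d$. Hence $\alpha(q)\subset\Gamma_Y$, and so $q\in W^u(\Xi_Y)$.

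Finally, $\{p_0\}\times\DD_{1/2}$ is interior to $\cT$. So it has an open neighborhood $D$ such that $W^{ss}_r(z)$ meets $\cT$ for all $z\in D$ and all $Y$ near $Z^0$. This proves (b).\qed

\section{The expanded bundle: proof of Proposition \ref{p.bundle}}\label{s.bundle}

\begin{Lemma}\label{l.closed}
Let $Y$ be near $Z$. If $Y_l\to Y$, $\ell_l\in\cB_{Y_l}$ and $\ell_l\to\ell$, then $\ell\in\cB_Y$.
\end{Lemma}

\begin{proof}
The only case to consider is $\ell_l=\RR Y_l(z_l)$, with $z_l$ converging to a singularity $\si$. In a chart at $\si$, fix a closed cone around $E^{cu}_\si(Z)$ which is strictly invariant for the linearized flow. For all fields near $Z$, it is forward invariant along orbit segments in a small ball $W$ about $\si$. It suffices to show that the backward orbit of $\ell$ under the linearized flow of $Y$ stays in the cone, since this forces $\ell\subset E^{cu}_\si(Y)$.

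Suppose first that $Y=Z$. If the backward orbit of $z_l$ stays in $W$ for infinitely many $l$, these points lie on local unstable manifolds and $\ell\subset E^u_\si$. Otherwise let $z_l'$ be the last point at which the orbit entered $W$ before $z_l$. The time from $z'_l$ to $z_l$ tends to infinity. Along a subsequence, $z_l'$ converges to a regular point $z'\in\La_Z\cap W^s(\si)$.

By Lemma \ref{l.graph}, $\pi z'$ is regular. Along the forward orbit of $z'$, the base component of $Z$ lies in $E^{cu}$, so its exponential growth rate is at least $\la^c(\si)$. Near $\si$ we have $b=0$ and $g(x,0)=0$. So the vertical component is $O(|y|)$, and its growth rate is at most $\rho(\si)+\epsilon_0<\la^c(\si)$. Thus $Z(\phi_t z')$ lies in the interior of the cone for some $t$. The same holds for $Y_l$ at $\phi^{Y_l}_t(z_l')$ when $l$ is large, and then along the orbit up to $z_l$. Taking limits proves the lemma for $Y=Z$.

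It follows that $\cB_{Y'}$ lies in any given neighborhood of $\cB_Z$ for all $Y'$ near $Z$. So, for general $Y$ near $Z$, the lines of $\cB_{Y_l}$ based near $\si$ lie in the cone. By invariance of these sets, the whole orbit of $\ell$ does too.
\end{proof}

No line of $\cB_Z$ is vertical, and $D\pi(\ell)\subset E^{cu}$ for $\ell\in\cB_Z$. Hence $\cN$ has the invariant filtration
\[\RR^k\ \subset\ (E^{cu}\oplus\RR^k)/\ell\ \subset\ \cN,\]
with successive quotients $\RR^k$, $E^{cu}/D\pi(\ell)$ and $E^{ss}$.

Take an ergodic measure on $\cB_Z$, with projection $\mu$ on $\La_0$. By (Z1), the vertical exponents are within $\epsilon_0$ of $\int\rho\,d\mu$. By \eqref{e.eps}, they exceed the exponents of $E^{ss}$. If $\mu$ is the Dirac measure at $\si$, the exponents of $E^{cu}/D\pi(\ell)$ are at least $\la^c(\si)>\rho(\si)+\epsilon_0$. Otherwise they are at least $\la_0>\epsilon_0$, because the quotient norm of $v$ is $|v\wedge X^0|/|X^0|$ and $|X^0|$ is bounded.

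Lemma \ref{l.exp} now gives the splitting $\cN^{ss}\oplus\cN^c\oplus\cN^u$ over $\cB_Z$. The bundle $\cN^{ss}$ is contracted, $\cN^c$ is vertical, and $\cN^u$ projects isomorphically onto $E^{cu}/D\pi(\ell)$. The same argument applies to every skew product near $Z$. By Lemma \ref{l.closed} and the persistence of domination, the splitting exists over $\cB_Y$ for all $Y$ near $Z$, and it is continuous in $(Y,\ell)$.

At a regular point, $\cB_Y$ contains a single line. Over a singularity, the image of the spectral complement of $E^{cu}_\si(Y)$ and the bundle $E^{cu}_\si(Y)/\ell$ form a dominated splitting of $\cN$. By uniqueness, $\cN^u(\ell)=E^{cu}_\si(Y)/\ell$. So $E^Y$ is well defined, and Lemma \ref{l.closed} makes it continuous in $(Y,z)$.

The map $D\pi:E^Z\to E^{cu}$ is a continuous isomorphism commuting with the tangent flows. So $E^Z$ is sectionally expanded. By continuity, so is $E^Y$, with uniform constants.\qed

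\section{Robust transitivity: proof of Proposition \ref{p.trans}}\label{s.trans}

Put $K_Y=\overline{W^u(Q_Y)}\subset\La_Y$. We prove that $K_Y=H(Q_Y)$ and then that $K_Y=\La_Y$. The unstable space of $Q_Y$ in $\cN$ is $\cN^u$, so by domination $W^u(Q_Y)$ is tangent to $E^Y$.

Around each singularity choose a small box $\{|\xi^s|\le e,\ |\xi^u|\le e\}$, in adapted coordinates and disjoint from $Q$. Fields near $Z$ enter it transversely through $\{|\xi^s|=e\}$ and leave it transversely through the exit face $\{|\xi^u|=e\}$. An orbit which stays in the box for all positive or all negative times converges to the singularity. Let $\Omega^*$ be $\Omega$ minus the interiors of the boxes of half the size. On $\Omega^*$, the speeds of fields near $Z$ are uniformly bounded below.

\subsection{Growth along the expanded bundle}

Let $O$ be an open subset of the immersed manifold $W^u(Q_Y)$, with its induced metric. For $z\in O$, let $\rad(z)$ be the supremum of the radii of the compact balls of $O$ centered at $z$. Two facts follow by lifting paths.
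\begin{enumerate}[(i)]
\item Let $\Psi$ be a $C^1$ map into $O$ from a closed Euclidean ball of radius $r$ and the same dimension, centered at $0$. If $|D\Psi\,v|\ge c|v|$ for all $v$, then $\rad(\Psi(0))\ge cr$.
\item Let $z$ be near $z_0\in\La_Z$, let $Y$ be near $Z$, and let $r$ be small. If $\rad(z)>r$, then in a chart at $z_0$ the set $O$ contains a graph of small slope, centered at $z$, over a ball of radius $r/2$ in $E^Z(z_0)$.
\end{enumerate}

\begin{Lemma}\label{l.grow}
There is $r_1>0$ such that, for every $Y$ near $Z$, every non-empty open invariant subset $O$ of $W^u(Q_Y)$ contains a point $z$ with $\rad(z)>r_1$.
\end{Lemma}

\begin{proof}
Fix $z_0\in\La_Z\cap\Omega^*$. We claim that the following holds for $Y$ near $Z$, $z\in O$ near $z_0$, and all small $r$:
\begin{equation}\label{e.double}
\text{if $\rad(z)>r$, then $\rad(z')>2r$ for some $z'\in O\cap\Omega^*$.}
\end{equation}
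Let $T$ be large, to be fixed below. We first choose a cross-section $S\subset\Omega^*$.

If $z_0$ is not in the stable manifold of a singularity, its orbit is outside the interiors of the boxes at some time larger than $T$. Let $S$ be a small hypersurface orthogonal to $Z$ at that point. Every $q$ near $z_0$ reaches $S$ at a time $t(q)>T$ which is $C^1$ in $q$.

If $z_0\in W^s(\si)$, choose $t_0>T$ such that $\phi_{t_0}(z_0)$ lies in $W^s_{loc}(\si)$ and in the interior of the box. Let $S$ be the exit face, and put $L_Y=\phi^Y_{-t_0}(W^s_{loc}(\si_Y))$. Every $q\notin L_Y$ near $z_0$ leaves the box through $S$ at a time $t(q)>T$, which is $C^1$ in $q$ off $L_Y$.

In the second case $E^Z(z_0)\not\subset T_{z_0}L_Z$, since areas are expanded in the former space and contracted in the latter. So there is a $C^1$ function $f_Y$ vanishing on $L_Y$ near $z_0$, continuous in $Y$ for the $C^1$ topology, with $df_Z(z_0)\neq0$ on $E^Z(z_0)$. On the graph given by (ii), $f_Y$ is $C^1$-close to a nonconstant affine function. Move from $z$ a distance $r/4$ along its gradient or the opposite direction, so as to increase $|f_Y|$. The part of the graph over the ball of radius $r/10$ at the new point misses $L_Y$.

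In both cases, then, $O$ contains a graph over a ball of radius $r/10$ on which $t(\cdot)$ is defined. Let $A$ be its restriction to the hyperplane through the center orthogonal to $Z(z_0)$. Put $h(q)=\phi_{t(q)}(q)\in S$ for $q\in A$. For $v\in T_qA$,
\[Dh(v)\wedge Y(h(q))=\Phi_{t(q)}v\wedge\Phi_{t(q)}Y(q),\]
and both $v$ and $Y(q)$ lie in $E^Y$. By sectional expansion, $|Dh(v)|\ge\kappa|v|$, where $\kappa\to\infty$ as $T\to\infty$.

The section $S$ makes a definite angle with $Y$. So the map $\Psi(q,t)=\phi_t(h(q))$ from $A\times[-1,1]$ to $O$ satisfies $|D\Psi(v,t')|\ge c(\kappa|v|+|t'|)$, with $c>0$ independent of $T$. Rescale $A$ by $\kappa$ and apply (i). The image $z'$ of the center satisfies $\rad(z')\ge c\min(\kappa r/10,1)$. Taking $T$ large and then $r$ small proves \eqref{e.double}.

By compactness and upper semi-continuity of $\La_Y$, there is $r_1>0$ such that \eqref{e.double} holds for all $Y$ near $Z$, all $z\in O\cap\Omega^*$ and all $r\le r_1$. The set $O$ meets $\Omega^*$, because its backward orbits converge to $Q_Y$. Iterating \eqref{e.double} proves the lemma.
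\end{proof}

\begin{Corollary}\label{c.hom}
For $Y$ near $Z$ one has $K_Y=H(Q_Y)$.
\end{Corollary}

\begin{proof}
We may assume that $r_1$ is small. Consider a graph as in (ii), with $r=r_1$. Its projection by $\pi$ is a disk of definite size, centered near $\La_0$ and almost tangent to $E^{cu}$.

By (B1), we can choose a finite subset $\{x_i\}$ of $W^s(Q_0)\cap\La_0$ which is as dense in $\La_0$ as we wish. Then every such projection crosses some $W^{ss}_{loc}(x_i)$, with uniform angle and at a definite distance from the boundaries. Thus the graph crosses $W^{ss}_{loc}(x_i)\times\DD_R$ in the same way. By Remark \ref{r.lift}, these finitely many disks lie in $W^s(Q)$ for the field $Z$. For $Y$ near $Z$ they are $C^1$-approximated by disks in $W^s(Q_Y)$.

So every graph of this size meets $W^s(Q_Y)$ transversely. Apply Lemma \ref{l.grow} to the flow saturation of any open subset of $W^u(Q_Y)$. It follows that transverse homoclinic points are dense in $W^u(Q_Y)$.
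\end{proof}

\subsection{Density of the unstable manifold}

\begin{Lemma}\label{l.two}
Let $Y$ be near $Z$ and $z\in\La_Y$. Then $z\in K_Y$ in each of the following cases:
\begin{enumerate}[(a)]
\item the backward orbit of $z$ visits $D$ at arbitrarily negative times;
\item $z$ lies in the unstable manifold of a singularity.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition \ref{p.blender}(a), $W^u(\Xi_Y)\subset K_Y$. If $\phi_{-t}(z)\in D$, then $W^{ss}_{r_0}(\phi_{-t}z)$ meets $K_Y$ by Proposition \ref{p.blender}(b). So $d(z,K_Y)\le Cr_0e^{-\la t}$, which proves (a).

Apply (B2) to a regular point of $\La_0\cap W^s(\si)$. We find that $W^u(Q_0)$ meets $W^s(\si)$ transversely in the base. This intersection lifts to $Z$ by Remark \ref{r.lift}, and it persists for $Y$. The inclination lemma gives (b).
\end{proof}

Let $\Gamma$ be the maximal $Z$-invariant subset of $\La_Z\setminus D$. It is compact and, by Lemma \ref{l.graph}, disjoint from $\pi^{-1}(P_0)$. By (Z3), the invariant bundle $E^s=E^{ss}\oplus\RR^k$ has only negative exponents over $\Gamma$. These are smaller than the exponents of the quotient $E^{cu}$. For nonsingular ergodic measures this holds because the latter are nonnegative, and at singularities it follows from \eqref{e.eps}.

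By Lemma \ref{l.exp}, $E^s$ is the first bundle of a partially hyperbolic splitting over $\Gamma$. The submanifolds $\pi^{-1}(W^{ss}_{loc}(\pi p))$, $p\in\Gamma$, form a locally invariant family tangent to $E^s(p)$. By uniqueness, they contain the local stable manifolds $W^s_r(p)$ as open subsets. From now on $G,C,\la,r$ are given by Lemma \ref{l.finite} for $\Gamma$.

\begin{Lemma}\label{l.link}
For every regular $p\in\Gamma$ there is $T\ge0$ such that $W^s_{r/2}(\phi_Tp)$ meets $W^u(Q)$ transversely.
\end{Lemma}

\begin{proof}
By (B2), there is $x'\in W^{ss}(\pi p)\cap W^u(Q_0)$. Let $q\in W^u(Q)\subset\La_Z$ be its lift. At $q$, the manifold $W^u(Q)$ is transverse to $\pi^{-1}(W^{ss}(\pi p))$. The inverse of $\pi|_{\La_Z}$ is uniformly continuous, so $d(\phi_tp,\phi_tq)\to0$. Hence $\phi_T(q)\in W^s_{r/2}(\phi_Tp)$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.trans}]
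By Corollary \ref{c.hom}, it remains to show that $\La_Y=K_Y$ for $Y$ near $Z$. Suppose instead that $Y_l\to Z$ and $z_l\in\La_{Y_l}\setminus K_{Y_l}$.

By Lemma \ref{l.two}(a), $\alpha(z_l)$ is disjoint from $D$. So these sets accumulate only on $\Gamma$. After replacing $z_l$ by a backward iterate, we may assume that its whole backward orbit lies within $1/l$ of $\alpha(z_l)$. For large $l$ it then lies in $G$.

By Lemma \ref{l.two}(b), this backward orbit visits $\Omega^*$ at arbitrarily negative times. So we can choose $t_l\to\infty$ with
\[p_l=\phi^{Y_l}_{-t_l}(z_l)\in\Omega^*,\qquad Ce^{-\la t_l/2}<d(z_l,K_{Y_l}).\]
Along a subsequence, $p_l$ converges to a regular point $p\in\Gamma$. Take $T$ from Lemma \ref{l.link}, and apply Lemma \ref{l.finite} to the segment from $\phi^{Y_l}_T(p_l)$ to $z_l$.

The resulting disks converge to $W^s_r(\phi_Tp)$. So for large $l$ they meet $W^u(Q_{Y_l})$. Flowing an intersection point forward for time $t_l-T\ge t_l/2$ gives
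\[d(z_l,K_{Y_l})\le Ce^{-\la t_l/2},\]
a contradiction.
\end{proof}

\section{One contracted direction: proof of Proposition \ref{p.base}}\label{s.henon}

For $u=1$, take a classical geometric Lorenz attractor whose eigenvalues at the singularity have negative sum. Let $u\ge2$. We work on
\[\RR^u\times\RR\times\RR/2\ZZ,\]
which is diffeomorphic to an open subset of $\RR^{u+2}$. The coordinates are $(x,z,t)$, and we write $x=(x_1,x')$. The singularities will lie in the slab $0\le t\le1$, and the folding will take place in $1\le t\le2$.

\subsection{A Cherry plug}

Choose smooth functions $a,h$ of $(x,t)$, radial in $x$, such that:
\begin{itemize}
\item $(a,h)=(0,1)$ outside a compact subset of $\{|x|<1,\ 0<t<1\}$;
\item $a\ge0$, and $a=2$ near $\{h\le0\}$;
\item $h(0,\cdot)$ has exactly two zeros $t_1<t_2$, both simple, and $h=t_1-t$ near $(0,t_1)$.
\end{itemize}
The plug is the vector field
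\[\dot x=ax,\qquad \dot z=-(u+1)az,\qquad \dot t=h.\]
It has two singularities. The \emph{saddle} $(0,0,t_1)$ has eigenvalues $-2(u+1)$, $-1$, and $2$ with multiplicity $u$. The other one, $(0,0,t_2)$, is a source for the $(x,t)$-flow, and we call it a \emph{source} for short.

The quantity $|x|$ is nondecreasing, and off the axis it increases wherever $h\le0$. So an orbit of the $(x,t)$-flow which stays in the slab for all positive or all negative times converges to a singularity. The unstable manifold of the saddle meets $\{t=1\}$ in a sphere of some radius $r_*\in(0,1)$. The points of $\{t=1\}$ with $|x|<r_*$ come from the source.

The transition from $t=0$ to $t=1$ acts on $x$ by a radial diffeomorphism
\[p:\{x\ne0\}\to\{|x|>r_*\},\]
equal to the identity for $|x|\ge1$. Its tangential derivative is at least $1$. The saddle is linear, so the radial derivative grows like $|x|^{-1/2}$ as $x\to0$. Hence $|Dp\,v|\ge c_0|v|$ for some $c_0\in(0,1]$.

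\subsection{Hiding the folds}

Choose $e_1,\dots,e_J\in\RR^{u-1}$ such that the open balls of radius $r_*/4$ about the points of $e_j+3\ZZ^{u-1}$ cover $\RR^{u-1}$. Let $\mathbb L=3J\ZZ\times3\ZZ^{u-1}$. Call \emph{centers} the points of $(3j,e_j)+\mathbb L$, $1\le j\le J$. Their mutual distances are at least $3$.

Let $\omega\ge0$ be smooth and $\mathbb L$-periodic, supported in the $r_*/2$-balls about the centers and positive on the $r_*/4$-balls. Then $I(x')=\int_0^{3J}\omega(s,x')\,ds$ is positive. Put
\[\psi(x)=-\frac{3J}{I(x')}\int_0^{x_1}\omega(s,x')\,ds,\qquad g(x)=x_1+\psi(x),\qquad G(x)=(x',g(x)).\]
The function $g$ is $\mathbb L$-periodic, so it is bounded together with its derivatives. Outside the $r_*/2$-balls we have $\partial_1\psi=0$ and $\partial_1g=1$. Therefore $|DG\,v|\ge c_1|v|$ there, for some $c_1>0$.

Choose $\nu$ with $\nu c_0c_1\ge2$. Then choose $L_u,\dots,L_1$ successively with
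\[L_u>\nu(\sup|g|+1),\qquad L_i>\nu(L_{i+1}+2).\]
Let $\Pi=\prod_i[-L_i,L_i]$. Let $\Pi^+$ be the union of $\Pi$ with those closed unit balls about centers which meet $\Pi$. Put $\beta=1/(L_1+4)$ and $\kappa=r_*/4$, and define
\[\Psi(x,z)=\bigl(\nu x',\ \nu(x_1+\psi(x_1+\kappa z,x')),\ \pm\beta(x_1+\kappa z)\bigr).\]
This is a diffeomorphism of $\RR^{u+1}$: from the image one recovers $x'$, then $x_1+\kappa z$, then $x_1$ and $z$. Choose the sign so that it preserves orientation. By the choice of the $L_i$, it maps $\Sigma=\Pi^+\times[-1,1]$ into the interior of $\Pi\times[-1,1]$. If $|z|\le1$ and $x$ is at distance more than $3r_*/4$ from every center, then
\begin{equation}\label{e.fibered}
\Psi(x,z)=\bigl(\nu G(x),\ \pm\beta(x_1+\kappa z)\bigr).
\end{equation}

On $0\le t\le1$, use the field $\partial_t$ with a plug inserted in each of the unit balls forming $\Pi^+$. By the disk theorem, on a large ball $\Psi$ agrees with the end of a compactly supported isotopy starting at the identity. On $1\le t\le2$, use the suspension of this isotopy, made stationary near both ends. This defines a smooth vector field $X^1$.

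\subsection{The attractor}

Let $\Theta$ be the union of $\Sigma\times[0,1]$ with the orbit segments from $\Sigma\times\{1\}$ to $\{t=2\}$. It is compact and forward invariant. A full orbit in $\Theta$ either crosses $\Psi(\Sigma)\times\{0\}$ at arbitrarily negative times or converges backward to a singularity. In both cases it lies in the interior of $\Theta$. So the maximal invariant set $A$ of $\Theta$ is attracting.

Near a source, a point with $z\ne0$ leaves $\Theta$ in backward time. So the sources are repellers for the flow on $A$. Let $\La^*$ be $A$ minus their unstable manifolds. It is the dual attracting set in $A$, and therefore an attracting set of $X^1$ \cite{Co}. The points of $\La^*\cap\{t=1\}$ are at distance at least $r_*$ from the centers, so \eqref{e.fibered} holds near them.

\begin{Lemma}
The set $\La^*$ is sectional-hyperbolic, with $\dim E^{ss}=1$.
\end{Lemma}

\begin{proof}
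Let $V$ be the line field spanned by $\partial_z$ on the slab, transported by the flow through $1\le t\le2$. By \eqref{e.fibered}, it is continuous and invariant over $\La^*$.

A nonsingular ergodic measure crosses $\{t=0\}$ with positive frequency. Each return contracts $V$ by a factor at most $\beta\kappa<1$. It acts on $x$ by $\nu G\circ p$, where $p$ now denotes the transition through all the plugs, and this map expands vectors by a factor at least $2$. So the exponent of $V$ is negative. The quotient by $V$ has one zero exponent and $u$ positive ones. At a saddle, the exponent of $V$ is $-2(u+1)$ and the others are $-1,2,\dots,2$.

Lemma \ref{l.exp}(a),(b) gives a partially hyperbolic splitting $V\oplus E^{cu}$. For each ergodic measure, the sum of any two exponents of $E^{cu}$ is positive. Lemma \ref{l.exp}(a), applied to $\bigwedge^2E^{cu}$ in backward time, gives sectional expansion.
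\end{proof}

Extend $X^1$ from a neighborhood of $\Theta$ to the sphere, and let $X^0$ be a $C^1$ generic field close to it. A trapping region of $\La^*$ contains a Lyapunov stable chain recurrence class $\La_0$ of $X^0$ \cite{Co}. This class is sectional-hyperbolic. It is not a single singularity, since it contains the unstable manifolds of its singularities.

The class contains a singularity. Otherwise it would be a hyperbolic set containing its unstable manifolds. It would meet $\{t=0\}$, because the only orbits of $\La^*$ missing this section are the saddles, which are hyperbolic. The bundle $E^{cu}$ is transverse to $\partial_z$ along the section. So the projection of $\La_0\cap\{t=0\}$ to $\RR^u$ would be open, non-empty and compact, which is impossible. At each singularity, the divergence is close to $-2(u+1)-1+2u=-3$.

It remains to check (B1) and (B2). Crovisier and Yang \cite[Theorems A and B, and Section 3]{CY} prove the following for a $C^1$ generic vector field. A nontrivial, sectional-hyperbolic, Lyapunov stable class with a singularity is an attractor, and it is the homoclinic class of a periodic orbit $Q_0$. Moreover, $W^{ss}(x)$ meets $W^u(Q_0)$ transversely whenever $x\in\La_0$ is a regular point in the stable manifold of a singularity or in a nonsingular compact invariant set.

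This gives (B1). The set of $x\in\La_0$ for which $W^{ss}(x)$ meets $W^u(Q_0)$ is invariant and open in $\La_0$. The forward orbit closure of any regular point contains a point of one of the two kinds just listed. Hence (B2) holds.\qed

\end{document}
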